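\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{An $n^{1/6+o(1)}$-Approximation for Node-Disjoint Paths in Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial time $n^{1/6+o(1)}$-approximation for the Node-Disjoint Paths problem in the $\sqrt n\times\sqrt n$ grid, with no restriction on the positions of the terminals. This breaks the $\tilde O(n^{1/4})$ bound of Chuzhoy and Kim [APPROX'15]. The same algorithm always routes at least $\opt^{2/3}/n^{o(1)}$ pairs.
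\end{abstract}

\section{Introduction}

In the Node-Disjoint Paths problem (NDP), the input is an $n$-vertex graph $G$ and a collection of pairs of vertices, whose members are called terminals. A set of pairs is \emph{routable} if its pairs can be joined by pairwise vertex-disjoint paths. The goal is to find a largest routable set, together with its paths. In NDP-Grid, the graph $G$ is the $\sqrt n\times\sqrt n$ grid.

For general graphs, a greedy algorithm gives an $O(\sqrt n)$-approximation~\cite{KS04}, and for planar graphs an $\tilde O(n^{9/19})$-approximation is known~\cite{CKL16}. Much of the difficulty is already present in grids. There, the multicommodity flow relaxation has integrality gap $\Omega(\sqrt n)$, and Chuzhoy, Kim and Nimavat~\cite{CKN-hard} showed that NDP-Grid is hard to approximate within $2^{\Omega(\log^{1-\varepsilon}n)}$ for every $\varepsilon>0$, unless NP has randomized quasi-polynomial time algorithms.

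To our knowledge, the best previous ratio for NDP-Grid is $\tilde O(n^{1/4})$, due to Chuzhoy and Kim~\cite{CK15}. Better results are known when the terminals are restricted. Most notably, there is a $2^{O(\sqrt{\log n}\log\log n)}$-approximation when every pair has a terminal on the boundary of the grid~\cite{CKN-boundary}. This left open whether the exponent $1/4$ can be lowered for arbitrary terminals. We show that it can.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm for NDP-Grid with approximation ratio
$$\min\{n^{1/6},\opt^{1/3}\}\cdot 2^{O(\sqrt{\log n})}.$$
\end{theorem}

We do not close the gap to the known hardness, and we do not claim that $1/6$ is the right exponent.

\subsection{Overview of our results}

Our use of regularized trees loosely follows the recent algorithm of Chlamt\'a\v{c}~\cite{C26} for Steiner $k$-Forest. There, the two ends of the demand pairs are placed in two trees of small height, the instance is made nearly regular, and the trees are then subsampled layer by layer. The outcome is governed by a few degree parameters, which can be traded against each other. We work with trees whose nodes are square cells of the grid.

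Suppose that $k$ pairs can be routed between two distant regions, and cut both regions into cells of side $s\approx k^{2/3}$. After regularization, each occupied cell holds about $\Delta$ of the terminals, so there are about $k/\Delta$ occupied cells. The pairs form a multigraph on these cells. Joining every terminal to a point in its cell turns the optimum routing into a drawing of this multigraph with only $O(ks)$ crossings. By the crossing lemma for multigraphs~\cite{Sz97}, a typical edge must then have multiplicity at least about $\Delta^2/s$.

We now subsample at two layers. From $\mu$ parallel pairs we can keep about $\sqrt\mu$ whose terminals are spaced widely enough to be permuted at will inside their cell. These travel together as a \emph{cable}. We then keep one cable per cell. The number of paths is about
$$\frac{k}{\Delta}\cdot\sqrt{\frac{\Delta^2}{s}}=\frac{k}{\sqrt s}\approx s,$$
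regardless of $\Delta$. This many paths fit between two cells, so the cables can also be permuted at will. Near the boundary of the grid there may be no room for this last step, and there we use the same drawing to find many cables that do not need to be permuted.

Several ingredients have precedents in work on grids. Routing well-spaced terminals along a snake goes back to~\cite{CS78,AKW00} and is used in~\cite{CK15}. Hierarchies of well-separated squares appear in~\cite{CKN-boundary}. The fact that a routing yields a drawing with few crossings is used for hardness in~\cite{CKN-hard}. What is new here is the use of such a drawing to force large multiplicities, which an algorithm can find.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} sets up the trees, the regularization and a flow subroutine. Section~\ref{sec:routing} contains our routing procedures. Section~\ref{sec:main} gives the main algorithm, which applies when one end of each pair is far from the boundary. Section~\ref{sec:boundary} treats the remaining case and proves Theorem~\ref{thm:main}.

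\section{Preliminaries}\label{sec:prelim}

Let $G$ be the $D\times D$ grid, where $n=D^2\ge4$. Distances are measured in $\ell_\infty$. We write $f\lesssim g$ if $f\le 2^{O(\sqrt{\log n})}g$. Let
$$\eta=4^{3+\lceil\sqrt{\log n}\rceil}\qquad\text{and}\qquad \ell_p=\eta^p\quad(p=0,1,\ldots).$$
Then $256\le\eta\lesssim1$, and only $O(\sqrt{\log n})$ values of $p$ have $\ell_p\le D$. To \emph{guess} a parameter means to try all of its values and keep the best valid routing.

\paragraph{Windows.} We start with a standard localization, as in~\cite{CK15}. Group the pairs by their distance, which is either $0$ (in which case let $d=0$) or lies in $[d,2d)$ for a power of two $d$. For a given $d$, let $L=\max\{1,\lfloor d/100\rfloor\}$, and partition $\{1,\ldots,D\}$ into intervals with lengths in $[L,2L)$. A \emph{tile} is a product of two such intervals. The two terminals of a pair are at most $401$ tiles apart, and if $d\ge100$ they are at least $49$ tiles apart.

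The \emph{type} of a pair consists of $d$, the coordinates modulo $1001$ of the tile of its first terminal, and the offset between its two tiles. There are $O(\log n)$ types. The \emph{window} of a pair is the union of the tiles at most $500$ tiles away from its first tile. For a fixed type, distinct windows are disjoint, and all pairs with the same window have the same two tiles. We will prove the following.

\begin{theorem}\label{thm:window}
Fix a type and a window, and suppose that $k_0$ of the corresponding pairs are routable in $G$. Then in polynomial time we can route $\gtrsim k_0^{2/3}$ pairs inside the window.
\end{theorem}

Note that $k_0\le 8L$: either a tile is a single vertex, or every path uses a vertex on the perimeter of the first tile. We can always route one pair inside the window, so we may assume that $L\ge10$.

We refer to the two tiles, and to the terminals in them, as \emph{sides} $A$ and $B$. Their roles may be exchanged. For a side $X$, let $R_X$ be the rectangle formed by its tile and the (at most eight) surrounding tiles.

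\paragraph{Frames.} Give the vertices coordinates $(x,y)\in\{1,\ldots,D\}^2$, with $x$ increasing to the right and $y$ increasing downwards. For every terminal, fix a symmetry of the square after which its coordinates satisfy $y\le x\le (D+1)/2$. We call this symmetry its \emph{frame}, and the resulting $y$ its \emph{depth}.

For each side $X$, we guess a frame and a power of two $\delta_X$, and keep only the pairs whose $X$-terminal has this frame and has depth in $[\delta_X,2\delta_X)$. This loses a factor $O(\log^2n)$. Directions on side $X$ always refer to its own frame. In this frame, the window contains at least $20$ tiles below, and to the right of, the tile of $X$.

\paragraph{The two trees.} Let $H$ be the largest integer with $\ell_H\le L/10$. For each side, we guess a shift $(x_0,y_0)\in\{0,\ldots,4\ell_H-1\}^2$. For $0\le p\le H$, the \emph{level-$p$ cell} with index $(u,v)$ is
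$$\{(x,y)\in\mathbb Z^2:\lfloor (x+x_0)/\ell_p\rfloor=u,\ \lfloor (y+y_0)/\ell_p\rfloor=v\}.$$
Under inclusion, and with a common root added, the cells of a side form a tree of height $H+1$. A cell of side $X$ \emph{holds} a pair if it contains the $X$-terminal of that pair.

A cell is \emph{active} if $u\equiv v\equiv1\pmod4$. The \emph{court} of an active cell is the $4\times4$ array of cells of the same level with indices in $\{u-1,\ldots,u+2\}\times\{v-1,\ldots,v+2\}$. We denote the square in row $r$ and column $c$ of a court by $[r,c]$, for $0\le r,c\le3$, so the active cell is $[1,1]$. The courts of a level partition $\mathbb Z^2$, and for $p<H$ each level-$p$ court lies in one level-$(p+1)$ cell. The court of a cell containing an $X$-terminal can stick out of $G$ only at the top or on the left, and the rest of it lies in $R_X$.

Let $\cM$ be the set of remaining pairs for which all the cells holding them, on both sides and at all levels, are active. Under independent uniform shifts, a pair has this property with probability $16^{-2(H+1)}\gtrsim1$. So for some choice of our guesses, there is a set $\cP\subseteq\cM$ that is routable in $G$ and has size
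$$k:=|\cP|\gtrsim k_0.$$
We guess $k$. If $k\le\eta^{10}$ then one path suffices, so assume that $k>\eta^{10}$. Define $\sigma$ and $s$ by
$$s=\ell_\sigma\le k^{2/3}<\ell_{\sigma+1}.$$
Since $k\le 8L\le80\eta\ell_H$, we have $s\le k/\eta^3<\ell_H$, and so $\sigma<H$. Call a side $X$ \emph{deep} if $\delta_X\ge4s$, and \emph{shallow} otherwise.

\begin{observation}\label{obs:cells}
On either side $X$:
\begin{enumerate}
\item A level-$p$ cell holds at most $4\ell_p$ pairs of $\cP$, since each of their paths uses a vertex on its perimeter.
\item If $\ell_p\ge\delta_X$, then all level-$p$ cells that hold pairs of $\cM$ lie in a single row of cells. Indeed, the terminals meet at most two consecutive rows of cells, and only one of these has active cells.
\end{enumerate}
\end{observation}

Next we regularize $\cP$, choosing one level in each tree so that the two sides have comparable occupancy. The proof is by bucketing, and appears in Appendix~\ref{app:reg}.

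\begin{lemma}\label{lem:reg}
After possibly exchanging $A$ and $B$, there are a set $\cP'\subseteq\cP$ of size $k'\gtrsim k$, levels $i,j\le H$, and numbers $\Delta,\lambda\ge1$ with the following properties:
\begin{enumerate}
\item Every level-$i$ cell of $A$ and every level-$j$ cell of $B$ holds at most $\Delta$ pairs of $\cP'$. The number $M$ of these cells that hold at least one such pair satisfies $M\lesssim k/\Delta$.
\item $\Delta\lesssim\lambda\le 4s$ and $\lambda\le\delta_B$.
\item If some side is deep, then $B$ is deep, $j=\sigma$ and $\lambda=s$. Moreover, either $i\le\sigma$, or $A$ is shallow and $\ell_i\ge\delta_A$.
\item If both sides are shallow, then $\lambda=\delta_B\ge\delta_A$ and $\ell_i,\ell_j\ge\lambda$.
\end{enumerate}
\end{lemma}

The algorithm guesses $i$, $j$ and the naming of the sides. The set $\cP'$ is used only in the analysis.

\subsection{Subsampling by flows}

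Our subsampling steps have to respect a capacity at every node of a tree. We carry them out deterministically, as follows.

\begin{lemma}\label{lem:flow}
Suppose we are given a set of items, a laminar family of sets of items with integer capacities, and a partition of the items into classes of capacity $1$. A largest set of items that respects all the capacities can be found in polynomial time. Its size is at least the total weight of any nonnegative weighting of the items that respects the capacities.
\end{lemma}
\begin{proof}
Form a network in which flow descends from a source through the forest of the laminar family, with the arc entering a set having the capacity of that set. Each item is an arc from the smallest set containing it (or from the source, if there is none) to its class. Each class has an arc of capacity $1$ to the sink. The weightings are exactly the feasible flows, and there is an integral maximum flow.
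\end{proof}

\section{General routing procedures}\label{sec:routing}

All our paths are assembled from the following well-known fact.

\begin{lemma}\label{lem:link}
In a rectangular grid with at least $W$ rows and $W$ columns, let $U$ and $U'$ be sets of $W$ vertices on two different sides. Then $U$ can be linked to $U'$ by $W$ disjoint paths.
\end{lemma}
\begin{proof}
Delete fewer than $W$ vertices. Some line through a vertex of $U$, perpendicular to its side, is intact, and likewise for $U'$. If the two sides are adjacent, these lines meet. If they are opposite, some intact line parallel to the two sides meets both. Now apply Menger's theorem.
\end{proof}

By planarity, such a linkage preserves the order of the paths relative to their direction of travel.

A \emph{fan} for a set of terminals in a rectangle $Q\subseteq G$ is a family of disjoint paths inside $Q$, one from each terminal to the bottom row of $Q$. Its \emph{order} is the left-to-right order of the ends of its paths. A fan in a cell means a fan in the intersection of that cell with $G$. Paths that are still being extended are called \emph{lanes}.

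On side $A$ we only need to bring the terminals out while keeping each cell together.

\begin{definition}
A set $Z\subseteq\cM$ is \emph{thin} if its $A$-terminals are distinct and, for $1\le p\le H$, every level-$p$ cell of $A$ holds at most $\ell_{p-1}$ pairs of $Z$.
\end{definition}

\begin{lemma}\label{lem:gather}
Let $Z$ be thin. Every cell of $A$ has a fan for the $A$-terminals of $Z$ inside it, in which the terminals of each sub-cell are consecutive. If $|Z|\le\ell_H$, then $R_A$ has a fan for all $A$-terminals of $Z$, in which the terminals of each cell are consecutive.
\end{lemma}
\begin{proof}
We use induction on the level, level $0$ being trivial. Consider a level-$p$ cell whose children already have fans, with $W\le\ell_{p-1}$ paths in total. Treat each column of level-$(p-1)$ courts separately, from top to bottom, with lanes running straight down through the squares in column $2$.

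When we reach a child with a nonempty fan, both its paths and the current lanes step into the top row of the rectangle $([2,1]\cup[2,2])\cap G$. This rectangle contains all of $[2,2]$, so by Lemma~\ref{lem:link} we can link them to the bottom row of $[2,2]$. The paths of the child become a consecutive block to the left of the old lanes. Finally, all lanes continue straight down to the bottom of the level-$p$ cell.

The same step, applied to the level-$H$ cells in $R_A$, gives the second claim.
\end{proof}

On side $B$ we need to control the order.

\begin{lemma}\label{lem:sort}
Let $c_1,\ldots,c_t$ be distinct active level-$p$ cells, listed in any order, and suppose they have fans with at most $\ell_p$ paths in total. Let $Q\subseteq G$ be a rectangle containing their courts. Then these fans extend to a fan in $Q$ whose order is the concatenation of the orders for $c_1,\ldots,c_t$.
\end{lemma}
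\begin{proof}
The smallest rectangle containing the given courts lies in $Q$ and is partitioned into level-$p$ courts. We visit its columns of courts from left to right, and each column from top to bottom. The lanes are the paths of the fans met so far. We maintain that whenever they move downwards, they appear from left to right in the required order.

The lanes enter the rectangle $[0,0]\cup[0,1]\cup[0,2]$ of the current court through its top or left side. Suppose the active cell is $c_q$. By Lemma~\ref{lem:link}, we link the lanes from cells with index less than $q$ to the bottom of $[0,0]$, and the other lanes to the bottom of $[0,2]$. They run straight down through $[1,0]$ and $[1,2]$, and enter the rectangle $[2,0]\cup[2,1]\cup[2,2]$. The paths of $c_q$ enter this rectangle between the two groups, which is their correct position. We link all these paths to the bottom of $[2,2]$, and continue through $[3,2]$ to the next court. If the active cell is not one of the $c_q$, we do the same with all lanes passing through $[1,2]$.

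At the end of a column other than the last, the lanes turn around in $[3,2]$ and $[3,3]$. They climb through the squares in column $3$ to the top court, turn in its square $[0,3]$, and enter the next column from the left. Each turn is an application of Lemma~\ref{lem:link}, so the invariant is preserved. After the last court, the lanes go straight down to the bottom of $Q$.
\end{proof}

It remains to join the two sides.

\begin{lemma}\label{lem:connect}
Given fans in $R_A$ and $R_B$ with $W\le L$ paths each, we can join their ends by $W$ disjoint paths that lie in the window and otherwise avoid $R_A\cup R_B$. These paths match the two orders either identically or in reverse, and which of the two occurs does not depend on the fans.
\end{lemma}
\begin{proof}
For each side $X$, let $S_X$ be the row of tiles immediately below $R_X$ and of the same width, and fix a tile $T_X$ immediately below $S_X$. The window has at least $50$ tiles in each direction. The rectangles $R_A\cup S_A$ and $R_B\cup S_B$ have at most four tiles in each direction, and are at least $40$ tiles apart. Hence some simple path of adjacent tiles leads from $T_A$ to $T_B$ and avoids both rectangles. Apply Lemma~\ref{lem:link} in $S_A$, in each tile of this path, and in $S_B$.
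\end{proof}

All these constructions take polynomial time.

\section{Main algorithm}\label{sec:main}

\subsection{A bound from planarity}

The results of this subsection and the next apply whether or not some side is deep. Let $\Gamma$ be the bipartite multigraph whose vertices are the $M$ cells from Lemma~\ref{lem:reg}, with one edge for each pair in $\cP'$. A \emph{bundle} is a maximal set of parallel edges of $\Gamma$. We use the following theorem.

\begin{theorem}[Sz\'ekely~\cite{Sz97}]\label{thm:szekely}
There is a constant $c_0>0$ such that every multigraph with $M$ vertices, $e$ edges and edge multiplicity at most $m$ either has $e\le 5Mm$ or has crossing number at least $c_0e^3/(M^2m)$.
\end{theorem}

\begin{lemma}\label{lem:heavy}
The multigraph $\Gamma$ has a drawing with $O(k'\lambda)$ crossings. Consequently, for some $\mu\gtrsim\Delta^2/\lambda$, at least half of the pairs in $\cP'$ lie in bundles of size at least $\mu$.
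\end{lemma}
\begin{proof}
Draw $G$ in the usual way, and fix disjoint paths for $\cP'$. We represent each cell by a point in general position, called its \emph{hub}. We draw each pair as its path, extended at both ends by a straight segment to the appropriate hub. The hubs are placed in one of two ways.

If some side is deep and the cell has side length at most $s=\lambda$, put the hub in the interior of the union of the unit squares centered at the points of the cell. Each of its segments has length $O(\lambda)$, and so meets $O(\lambda)$ grid edges.

In all other cases, by Lemma~\ref{lem:reg}, the cell belongs to a side $X$ with $\delta_X\le4\lambda$, and has side length at least $\delta_X$. By Observation~\ref{obs:cells}, the cells of $\Gamma$ on this side lie in one row, so they span disjoint vertical strips. Put the hub in the strip of its cell, very far above the grid. Each of its segments is almost vertical and leaves the grid within distance $2\delta_X$, so again it meets $O(\lambda)$ grid edges.

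The paths are disjoint, and two segments can meet only at a common hub. So every crossing is between a segment and a path, and there are at most $Ck'\lambda$ crossings for a constant $C$.

Now let
$$\mu=c\cdot\min\left\{\frac{k'}{M},\ \frac{k'^2}{M^2\lambda}\right\},\qquad\text{where } c=\min\left\{\frac1{20},\frac{c_0}{16C}\right\}.$$
Suppose that $e>k'/2$ edges lie in bundles of size less than $\mu$. Then $e>5M\mu$, so by Theorem~\ref{thm:szekely} these edges have at least $c_0k'^3/(8M^2\mu)\ge2Ck'\lambda$ crossings, a contradiction. Finally, $k'/M\gtrsim\Delta$ and $\Delta\lesssim\lambda$ give $\mu\gtrsim\min\{\Delta,\Delta^2/\lambda\}\gtrsim\Delta^2/\lambda$.
\end{proof}

We call a bundle \emph{heavy} if its size is at least $\mu$.

\subsection{Cables}

Let $w=\ell_h$ be the largest power of $\eta$ with $4\eta w^2\le\mu$ and $4w\le\delta_B$, or let $w=1$ and $h=0$ if there is none. The algorithm guesses $w$. Heavy bundles exist, so $\mu\le\min\{\Delta,4\ell_i,4\ell_j\}$. In particular $\sqrt\mu\lesssim\lambda\le\delta_B$, and therefore
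\begin{equation}\label{eq:w}
w\gtrsim\sqrt\mu\gtrsim\frac{\Delta}{\sqrt\lambda}\qquad\text{and}\qquad w\le\min\{\Delta,\ell_i,\ell_j,s\}.
\end{equation}
Here $w\le s$ holds because either $\ell_j=s$ or $\delta_B<4s$.

\begin{definition}
Let $a$ be a level-$i$ cell of $A$ and let $b$ be a level-$j$ cell of $B$. A \emph{cable} from $a$ to $b$ is a thin set of $w$ pairs of $\cM$, all held by both $a$ and $b$, whose $B$-terminals lie in distinct level-$h$ cells.
\end{definition}

\begin{lemma}\label{lem:cable}
For any such cells $a$ and $b$:
\begin{enumerate}
\item We can find a cable from $a$ to $b$ in polynomial time, if there is one.
\item If a heavy bundle joins $a$ and $b$, then there is one.
\item For any prescribed order of the $B$-terminals of a cable, they have a fan in $b$ with this order.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w=1$, then any pair held by $a$ and $b$ is a cable, and a vertical path is a fan. So assume that $w>1$.

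Thinness is a system of laminar capacities, and the level-$h$ cells of $B$ partition the pairs. Thus the first claim follows from Lemma~\ref{lem:flow}.

For the second claim, give each pair of the bundle weight $1/(4\eta w)$. By Observation~\ref{obs:cells}, a level-$p$ cell of $A$ has weight at most $\ell_p/\eta$, and a level-$h$ cell of $B$ has weight at most $1/\eta$. So all capacities are respected. The total weight is at least $\mu/(4\eta w)\ge w$, and Lemma~\ref{lem:flow} gives a cable.

For the third claim, note that $h<j$, since $b$ contains $w>1$ distinct level-$h$ cells. Their courts therefore lie in $b$. They also lie in $G$, since every $B$-terminal has $x\ge y\ge\delta_B\ge4\ell_h$. Connect each terminal straight down to the bottom of its level-$h$ cell, and apply Lemma~\ref{lem:sort} with $Q=b\cap G$.
\end{proof}

\subsection{Algorithm for a deep side}

When $B$ is deep, there is room to permute whole cables. We choose them as in Algorithm~\ref{alg:deep}.

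\begin{algorithm}[h]
\caption{Routing with a deep side}\label{alg:deep}
\begin{algorithmic}[1]
\State For every level-$i$ cell $a$ of $A$ and level-$\sigma$ cell $b$ of $B$, find a cable from $a$ to $b$ if there is one.
\State By Lemma~\ref{lem:flow}, find a largest set of these cables in which no two share a cell $a$ or a cell $b$, and every level-$p$ cell of $A$ with $p>i$ holds at most $\ell_{p-1}/w$ cables.
\State If there are more than $s/w$ cables, keep $s/w$ of them. Let $Z$ be the union of those kept.
\State Route $Z$ using Lemmas~\ref{lem:gather}, \ref{lem:sort}, \ref{lem:connect} and~\ref{lem:cable}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:deep}
If some side is deep, then for the correct guesses Algorithm~\ref{alg:deep} routes $\gtrsim k^{2/3}$ pairs inside the window.
\end{lemma}
\begin{proof}
By~\eqref{eq:w}, the numbers $s/w$ and $\ell_{p-1}/w$ for $p>i$ are positive integers.

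We first show that $Z$ can be routed. A cell of $A$ of level at most $i$ holds pairs from at most one cable, and higher levels are controlled by step~2. So $Z$ is thin, and $|Z|\le s\le\ell_H$. Lemma~\ref{lem:gather} gives a fan in $R_A$ in which each cable is consecutive. By Lemma~\ref{lem:connect}, it suffices to build a fan in $R_B$ with one particular order, in which each cable is again consecutive.

Use Lemma~\ref{lem:cable} to realize the required order of each cable inside its cell $b$. These are distinct active level-$\sigma$ cells, and their courts lie in $R_B$ because $\delta_B\ge4s$. Since $|Z|\le\ell_\sigma$, Lemma~\ref{lem:sort} puts the cables in the required order.

We now bound $|Z|$. For each heavy bundle $\beta$, give weight $|\beta|/(4\eta\Delta)$ to the cable found between its two cells. Each cell $a$ or $b$ has weight at most $1$, as it holds at most $\Delta$ pairs of $\cP'$. By Observation~\ref{obs:cells} and~\eqref{eq:w}, a level-$p$ cell of $A$ with $p>i$ has weight at most
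$$\frac{4\ell_p}{4\eta\Delta}=\frac{\ell_{p-1}}{\Delta}\le\frac{\ell_{p-1}}{w}.$$
By Lemma~\ref{lem:heavy}, the total weight is at least $k'/(8\eta\Delta)$, so step~2 finds at least this many cables. Using~\eqref{eq:w} and $\lambda=s$,
$$|Z|\ge\min\left\{s,\frac{wk'}{8\eta\Delta}\right\}\gtrsim\min\left\{s,\frac{k}{\sqrt s}\right\}\gtrsim k^{2/3}.$$
\end{proof}

\section{Terminals near the boundary}\label{sec:boundary}

Now suppose that both sides are shallow. All depths are then less than $8s\le L$, so each $R_X$ reaches the top of the grid in its own frame. By Lemma~\ref{lem:reg} and Observation~\ref{obs:cells}, the level-$i$ cells of $A$ that hold pairs of $\cM$ lie in one row, and so do the level-$j$ cells of $B$ that hold such pairs.

The \emph{shadow} of such a cell is its vertical projection onto the top row of the grid. Distinct cells have disjoint shadows, and the shadows of the two sides lie in two disjoint arcs of the boundary. Call a sequence of cell pairs $(a_1,b_1),\ldots,(a_t,b_t)$ a \emph{chain} if the $a_q$ are distinct with shadows in clockwise order along their arc, and the $b_q$ are distinct with shadows in counterclockwise order along theirs.

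The algorithm for this case finds, by dynamic programming, a longest chain of cell pairs that have cables. It keeps $s/w$ of these cables if there are more, and routes them.

\begin{lemma}\label{lem:shallow}
If both sides are shallow, then for the correct guesses this algorithm routes $\gtrsim k^{2/3}$ pairs inside the window.
\end{lemma}
\begin{proof}
We first show that the cables can be routed. Each cable is thin, so by Lemma~\ref{lem:gather} it has a fan in $a_q$. By Lemma~\ref{lem:cable} it has a fan in $b_q$ with any order we wish. Extend these fans straight down to the bottoms of $R_A$ and $R_B$. They remain disjoint, since the cells on each side lie in one row. Join the two sides by Lemma~\ref{lem:connect}.

To see which ends are matched, extend each joining path by vertical segments up through $R_A$ and $R_B$ to the boundary. This gives disjoint curves between the two arcs, so the clockwise order on one arc is matched to the counterclockwise order on the other. Each shadow in the chain contains exactly $w$ endpoints. Hence the ends from $a_q$ are matched to the ends from $b_q$, in an order known in advance, and we choose the fan in $b_q$ accordingly.

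It remains to find a long chain. By Lemmas~\ref{lem:reg} and~\ref{lem:heavy}, the number $N$ of heavy bundles satisfies $k'/(2\Delta)\le N\le k'/\mu$. Say that two heavy bundles \emph{conflict} if their cell pairs do not form a chain in either order. This happens in one of two ways.

First, they may share a cell. Each cell belongs to at most $\Delta/\mu$ heavy bundles, so there are at most $N\Delta/\mu$ such conflicts.

Second, their four shadows may be distinct and interleaved. In the drawing of Lemma~\ref{lem:heavy}, each edge runs inside the grid between two boundary points, each within distance less than $1/2$ of the corresponding shadow. So every edge of one bundle crosses every edge of the other. Thus there are $O(k'\lambda/\mu^2)$ such conflicts.

In the present case, the proof of Lemma~\ref{lem:reg} gives $\Delta\ge\lambda$, and so $\mu\gtrsim\Delta^2/\lambda\ge\Delta$. The total number $E$ of conflicts therefore satisfies $E\lesssim k/\Delta$, and also $k/\Delta\lesssim N\lesssim k/\Delta$. By Tur\'an's theorem, there are at least $N^2/(2E+N)\gtrsim k/\Delta$ heavy bundles with no conflicts among them. Their cell pairs form a chain, and they all have cables by Lemma~\ref{lem:cable}. By~\eqref{eq:w} and $\lambda\le4s$, the number of pairs we route is
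$$\gtrsim\min\left\{s,\frac{wk}{\Delta}\right\}\gtrsim\min\left\{s,\frac{k}{\sqrt\lambda}\right\}\gtrsim k^{2/3}.$$
\end{proof}

There are polynomially many guesses, and $k\gtrsim k_0$. So Lemmas~\ref{lem:deep} and~\ref{lem:shallow} prove Theorem~\ref{thm:window}, and our main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each type, apply Theorem~\ref{thm:window} in every window. The windows are disjoint, so the union of these routings is a routing. Return the best one over all types.

Some type contains $\opt/O(\log n)$ pairs of an optimum solution. Let $k_1,k_2,\ldots$ be the numbers of these pairs in its windows. We route $\gtrsim\sum_qk_q^{2/3}$ pairs. Since every $k_q$ is at most $\min\{8\sqrt n,\opt\}$,
$$\sum_qk_q^{2/3}\ge\frac{\sum_qk_q}{\min\{8\sqrt n,\opt\}^{1/3}}\gtrsim\frac{\opt}{\min\{n^{1/6},\opt^{1/3}\}}.$$
\end{proof}

\section{Statement on large language model use}

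The algorithm, the proofs and the text of this paper were produced by a large language model. They have not been refereed.

\appendix

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

We use the following way of choosing a level.

\begin{lemma}\label{lem:level}
Fix a side, a set $\cQ\subseteq\cP$, a number $\Delta\ge1$ and levels $p_0\le p_1\le H$. Suppose that every level-$p_0$ cell holds at most $\Delta$ pairs of $\cQ$. Then there are a level $p\in[p_0,p_1]$ and a set $\cQ'\subseteq\cQ$ with $|\cQ'|\ge|\cQ|/(H+1)$ such that:
\begin{enumerate}
\item Every level-$p$ cell holds at most $\Delta$ pairs of $\cQ'$.
\item Either $p=p_1$, or at most $\eta^2k/\Delta$ level-$p$ cells hold a pair of $\cQ'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign each pair to the highest level in $[p_0,p_1]$ at which its cell holds at most $\Delta$ pairs of $\cQ$. Let $p$ be the most popular level, and let $\cQ'$ be the set of pairs assigned to it. The first property is immediate. If $p<p_1$, then every level-$p$ cell holding a pair of $\cQ'$ has a parent that holds more than $\Delta$ pairs of $\cQ$. There are at most $k/\Delta$ such parents, and each has $\eta^2$ children.
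\end{proof}

Note that a tile meets only $O(\eta^2)$ level-$H$ cells. So if $p_1=H$ and $\Delta\lesssim k$, then the number of level-$p$ cells holding a pair of $\cQ'$ is $\lesssim k/\Delta$ in both outcomes.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We consider the two cases separately.

\paragraph{Case 1: some side is deep.} Bucket the pairs of $\cP$ according to the number of pairs of $\cP$ held by their level-$\sigma$ cell on each deep side $X$, rounded up to a power of two $\Delta_X$. Let $\cQ$ be the largest of these $O(\log^2n)$ buckets. On a deep side $X$, each level-$\sigma$ cell holds at most $\Delta_X$ pairs of $\cQ$, and at most $2k/\Delta_X$ such cells hold any. Also, $\Delta_X\le8s$ by Observation~\ref{obs:cells}.

Name the sides so that $B$ is a deep side with the smallest $\Delta_X$. Set $\Delta=\Delta_B$, $j=\sigma$ and $\lambda=s$. To obtain $i$ and $\cP'$, apply Lemma~\ref{lem:level} to $\cQ$ on side $A$ with $p_0=0$. If $A$ is deep, take $p_1=\sigma$. In the outcome $i=\sigma$, at most $2k/\Delta_A\le2k/\Delta$ cells of $A$ hold a pair. If $A$ is shallow, take $p_1=H$. In this case, $i>\sigma$ implies $\ell_i\ge\eta s\ge\delta_A$. All the required properties follow.

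\paragraph{Case 2: both sides are shallow.} Name the sides so that $\delta_B\ge\delta_A$, and set $\lambda=\delta_B<4s$. Let $p_0$ be the least level with $\ell_{p_0}\ge\lambda$, so that $p_0\le\sigma+1\le H$. Set $\Delta=4\ell_{p_0}$. Then $\lambda\le\Delta\le4\eta\lambda$, and by Observation~\ref{obs:cells} every level-$p_0$ cell holds at most $\Delta$ pairs of $\cP$. Apply Lemma~\ref{lem:level} with $p_1=H$, first to $\cP$ on side $A$, and then to the resulting set on side $B$. This gives $i$, $j$ and $\cP'$ with the required properties.
\end{proof}

\end{document}
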